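\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Leb}{\mathcal L}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Short proofs of the metric and Euclidean rank-one theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahti proved that a bounded injective BV map between Ahlfors regular spaces has infinite distortion almost everywhere with respect to the singular part of its variation. We give a short proof, based on a finite covering and the triangle inequality, which needs neither boundedness nor injectivity. We also give a one-page proof of Alberti's rank-one theorem that uses the heat equation and no structure theory of BV functions. Lahti's planar theorem follows from it.
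\end{abstract}

\maketitle

\section{Results and previous work}

We reprove the three results of Lahti's paper \cite{La}. The principal one is a form of the rank-one theorem in metric spaces.

As in \cite{La}, $(X,d,\mu)$ and $(Y,d_Y,\nu)$ are separable metric spaces with at least two points, carrying Borel regular measures that are positive and finite on balls. Balls are open. The space $X$ is \emph{Ahlfors $Q$-regular} if $C^{-1}r^Q\le\mu(B(x,r))\le Cr^Q$ for all $x\in X$ and $0<r<2\diam X$. For an open set $\Omega\subset X$ and $f\colon\Omega\to Y$, put
\begin{gather*}
L_f(y,r)=\sup_{z\in\Omega,\ d(z,y)\le r}d_Y(f(z),f(y)),\qquad
l_f(y,r)=\inf_{z\in\Omega,\ d(z,y)\ge r}d_Y(f(z),f(y)),\\
h_f'(x)=\liminf_{r\to0,\ d(y,x)<r}\frac{L_f(y,5r)}{l_f(y,r)}.
\end{gather*}
A quotient with denominator zero is $\infty$. The variation measure $\|Df\|$ is recalled in Section~\ref{sec:A}, and $\|Df\|^s$ is its singular part with respect to $\mu$.

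\begin{theorem}\label{A}
Let $X$ and $Y$ be Ahlfors $Q$-regular, $1<Q<\infty$, with $X$ locally compact. Let $\Omega\subset X$ be open and let $f\colon\Omega\to Y$ satisfy $\|Df\|(\Omega)<\infty$. Then $h_f'(x)=\infty$ for $\|Df\|^s$-a.e.\ $x\in\Omega$.
\end{theorem}

The other two results are Euclidean.

\begin{theorem}[Alberti]\label{B}
Let $\Omega\subset\R^n$ be open and $u\in\BV(\Omega;\R^k)$. Then $\frac{dDu}{d|Du|}$ has rank one $|D^su|$-a.e.
\end{theorem}

For a real function $w$, let $w^*(x)$ be the infimum of those $t$ for which $\{w>t\}$ has density zero at $x$. For vector-valued functions this is applied to each component.

\begin{theorem}[Lahti]\label{C}
Let $\Omega\subset\R^2$ be open and convex. For $i=1,2$ let $C_i=\{z: z\cdot v_i\ge a_i|z|\}$, where $|v_i|=1$ and $0<a_i\le1$, and assume $C_1\cap C_2=(-C_1)\cap C_2=\{0\}$. Let $w_i\in\BV(\Omega)$ satisfy $\frac{dDw_i}{d|Dw_i|}\in C_i$ $|Dw_i|$-a.e. Put $f_i(x)=w_i(x)+v_i\cdot x$ and $f=(f_1,f_2)$. Then $f^*$ is injective, and $\frac{dDf}{d|Df|}(x)$ has rank one for $|Df|$-a.e.\ $x$ with $h'_{f^*}(x)=\infty$.
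\end{theorem}

The proofs of Theorems \ref{A} and \ref{B} are independent of each other, and Theorem~\ref{C} is deduced from Theorem~\ref{B}. No lemma of \cite{La} is used.

\subsection*{Theorem \ref{A}: what was known and what is new}
For bounded injective $f\in\BV(\Omega;Y)$ this is \cite[Theorem 1.3]{La}, where the necessity of injectivity is left open. We know of no other proof.

Lahti's proof has two parts. The first is a volume count that is classical in quasiconformal theory (see \cite{Ge,BKR}). We keep it, together with his plan of adding the resulting small functions to a bound for $f$ off the exceptional set. The second part glues estimates along curves. It rests on a lemma about sequences of countable open covers. That lemma is proved using the derivative measure of a running supremum, transferred to $Y$ by the Kuratowski embedding and the Hahn--Banach theorem, and applied through a further approximation argument.

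We replace the second part by one observation: over a compact set the cover is finite, and a partition of the curve with the fewest pieces uses each ball at most once. We also remove boundedness and injectivity. For the latter it is enough to halve the radii of the balls in the target.

\subsection*{Theorem \ref{B}: what was known and what is new}
The theorem is due to Alberti \cite{Al}; see also \cite{DL,ACP}. It is \cite[Corollary 1.4]{La}. Other proofs use blow-ups and singular integral estimates \cite{DR,AA}, or a Kakeya-type inequality \cite{DP}. A martingale analogue is in \cite{ASW}. The simplest proof known to us is that of Massaccesi and Vittone \cite{MV}. It is short, but it rests on De Giorgi's rectifiability theorem, the description of $Du$ by the reduced boundary of the subgraph, the covering of rectifiable sets by $C^1$ hypersurfaces, and the area formula.

Our proof is of similar length and needs none of these results. It uses the definition of BV, basic integration theory and the heat kernel. It has no blow-up, covering theorem, coarea formula or reduction to the plane.

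Two of its ingredients appear in work of Gennaioli and Rindler \cite[Section 3]{GR}; see also \cite[Section 3]{DGPR}. They are the energy bound \eqref{energy} for a quotient of heat flows, and the use of the differential constraint to control the gradient of the denominator. Those papers pursue stronger conclusions and work with a second, auxiliary density. What is new here, to our knowledge, is the explicit test function \eqref{test}, in the spirit of Burkholder's method. It turns these two ingredients into the theorem by dominated convergence.

\subsection*{Theorem \ref{C}: what was known and what is new}
This is \cite[Theorem 1.2]{La}. The proof there uses blow-ups, a lemma of Larsen, capacity estimates, and a theorem on uniform convergence of strictly convergent sequences outside sets of small capacity. We keep only Lahti's observation that the $f_i$ are monotone, and show that it gives $h'_{f^*}<\infty$ Lebesgue almost everywhere.

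\section{Proof of Theorem \ref{A}}\label{sec:A}

We recall Martio's definition of the variation \cite{Ma}, as used in \cite{La}. Curves are rectifiable and parametrized by arc length. A curve family $\Gamma$ is \emph{AM-null} if for every $\eps>0$ there are Borel functions $\rho_k\ge0$ with $\liminf_k\int_X\rho_k\,d\mu<\eps$ and $\liminf_k\int_\gamma\rho_k\,ds\ge1$ for all $\gamma\in\Gamma$. The same functions show that the curves having a subcurve in $\Gamma$ then form an AM-null family.

A \emph{bound} for $f$ on an open set $U\subset\Omega$ is a sequence of Borel functions $g_k\ge0$, bounded in $L^1(U)$, with the following property. For every curve $\gamma\colon[0,\ell]\to U$ outside an AM-null family, there is a null set $N\subset[0,\ell]$ such that
\begin{equation}\label{bound}
d_Y\bigl(f(\gamma(a)),f(\gamma(b))\bigr)\le\liminf_{k\to\infty}\int_a^b g_k\circ\gamma
\end{equation}
for all $a<b$ outside $N$.\footnote{It is equivalent to require \eqref{bound} for almost every pair $(a,b)$: use Fubini's theorem and the triangle inequality through a generic intermediate point.}
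The number $\|Df\|(U)$ is the infimum of $\liminf_k\int_Ug_k\,d\mu$ over all bounds. When $\|Df\|(\Omega)<\infty$, these numbers are the values on open sets of a finite Borel measure $\|Df\|$; see \cite{Ma} and \cite[Section 2]{La}. This fact is already presupposed by the statement of the theorem, and we use nothing else about BV maps.

\step{Step 1: reduction to a compact null set.}
Fix $o\in Y$ and an integer $M\ge1$. Call a ball $B=B(y,r)$ \emph{good} if
\[
3B\subset\Omega,\qquad f(3B)\subset B(o,M),\qquad \diam f(3B)\le M\,l_f(y,r).
\]
The points lying in good balls of arbitrarily small radius form a $G_\delta$ set $E_M$. If $h_f'(x)<\infty$, then $f$ is bounded near $x$. Since $\diam f(3B)\le 2L_f(y,5r)$, such an $x$ lies in $E_M$ for large $M$. It therefore suffices to show that $\|Df\|^s(E_M)=0$.

The measure $\|Df\|^s$ is carried by a $\mu$-null Borel set. It is inner regular by compact sets, because $\Omega$ is $\sigma$-compact. So we fix a compact set $K\subset E_M$ with $\mu(K)=0$ and prove that $\|Df\|(K)=0$.

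\step{Step 2: the volume count.}
Take numbers $\eps_i\downarrow0$ smaller than $\diam X$. For each $i$, cover $K$ by finitely many good balls that meet $K$ and have radii less than $\eps_i$. Choosing greedily by decreasing radius, extract disjoint balls $B_j=B(y_j,r_j)$ with $K\subset\bigcup_j3B_j$. (We suppress their dependence on $i$.) Put
\[
D_j=\diam f(3B_j),\qquad \eta_i=\sum_j\frac{D_j}{r_j}\,\mathbf 1_{4B_j}.
\]
If $j\ne j'$, then $y_{j'}\notin B_j$ and $y_j\notin B_{j'}$, so
\[
d_Y(f(y_j),f(y_{j'}))\ge\max\{l_f(y_j,r_j),\,l_f(y_{j'},r_{j'})\}\ge\frac{D_j+D_{j'}}{2M}.
\]
Thus the balls $B(f(y_j),D_j/2M)$ are disjoint. Their radii are at most $\min\{1,\diam Y\}$, and they lie in $B(o,M+1)$. Regularity of $Y$ gives $\sum_jD_j^Q\le C$, where $C$ denotes constants independent of $i$. By regularity of $X$ and H\"older's inequality,
\begin{equation}\label{small}
\int_X\eta_i\,d\mu\le C\sum_jD_jr_j^{Q-1}\le C\Bigl(\sum_jr_j^Q\Bigr)^{1-1/Q}
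\le C\mu\bigl(\{\dist(\cdot,K)<2\eps_i\}\bigr)^{1-1/Q}\longrightarrow0 .
\end{equation}

\step{Step 3: a shortest partition.}
Let $(g_k)$ be a bound for $f$ on $\Omega\setminus K$, extended by zero to $K$. We claim that $(g_k+\eta_k)$ is a bound on $\Omega$. By \eqref{small}, the claim gives $\|Df\|(\Omega)\le\|Df\|(\Omega\setminus K)$, that is, $\|Df\|(K)=0$.

Let $\gamma\colon[0,\ell]\to\Omega$ have no subcurve in the exceptional family of $(g_k)$. This excludes only an AM-null family. Let $N$ consist of $0$, $\ell$, and the null sets belonging to the countably many subcurves that avoid $K$ and have rational parameter endpoints. Since $K$ is closed, \eqref{bound} holds whenever $a<b$ lie outside $N$ and $\gamma([a,b])$ avoids $K$.

Fix $s<t$ outside $N$, and fix $i$ with $\eps_i<t-s$. Consider partitions of $[s,t]$, by points outside $N$, in which every piece $[a,b]$ satisfies one of the following:
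\begin{enumerate}
\item[(a)] $\gamma([a,b])$ avoids $K$;
\item[(b)] $\gamma(a)$ and $\gamma(b)$ lie in the same ball $3B_j$.
\end{enumerate}
The open sets $\gamma^{-1}(\Omega\setminus K)$ and $\gamma^{-1}(3B_j)$ cover $[s,t]$, so every sufficiently fine partition by points outside $N$ qualifies. Take a qualifying partition with the fewest pieces. No two of its pieces satisfy (b) with the same $j$, since they could then be merged, with everything between them, into one piece of type (b).

Apply the triangle inequality, using \eqref{bound} on the pieces of type (a) and the estimate $D_j$ on the others. Since $\liminf$ is superadditive, we get
\[
d_Y\bigl(f(\gamma(s)),f(\gamma(t))\bigr)\le\liminf_{k\to\infty}\int_s^tg_k\circ\gamma\ +\sum_{j:\ 3B_j\cap\gamma([s,t])\ne\emptyset}D_j .
\]
If $\gamma|_{[s,t]}$ meets $3B_j$, it spends time at least $r_j$ in $4B_j$, because it is $1$-Lipschitz and $t-s>r_j$. So the last sum is at most $\int_s^t\eta_i\circ\gamma$. Taking the lower limit in $i$ and using superadditivity again gives
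\[
d_Y\bigl(f(\gamma(s)),f(\gamma(t))\bigr)\le\liminf_{k\to\infty}\int_s^t(g_k+\eta_k)\circ\gamma .
\]
This proves the claim and the theorem. \qed

\section{Proof of Theorem \ref{B}}

The statement is local. After multiplying by a cutoff and extending periodically, we may assume that $u$ is a BV function on $\T^n=\R^n/\mathbb Z^n$. Put $\lambda=|Du|+\Leb^n$ and write
\[
Du=A_0\lambda,\qquad \Leb^n=q_0\lambda,\qquad\text{so that}\quad |A_0|+q_0=1\quad\lambda\text{-a.e.}
\]
Then $|D^su|$ is the restriction of $\lambda$ to $S=\{q_0=0\}$, and on $S$ the matrix $A_0=\frac{dDu}{d|Du|}$ has norm one. So it suffices to prove that $\int_Sm(A_0)^2\,d\lambda=0$ for every $2\times2$ minor $m$.

Let $p_t$ be the heat kernel of $\T^n$. For $t>0$ define the smooth functions
\[
\rho=p_t*\lambda\ge1,\qquad A=\frac{\nabla(p_t*u)}{\rho},\qquad q=\frac1\rho>0 .
\]
With $Z=(A,q)$ and $Z_0=(A_0,q_0)$ we have $\rho Z=p_t*(Z_0\lambda)$, and hence $|Z|\le1$.

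\step{Step 1: the heat flow identity.}
For a smooth function $G$ on $\R^{k\times n}\times\R$, put $I_G(t)=\int_{\T^n}\rho\,G(Z)\,dx$. Then
\begin{equation}\label{heat}
-I_G'(t)=\int_{\T^n}\rho\sum_{j}D^2G(Z)[\partial_jZ,\partial_jZ]\,dx,
\qquad I_G(0+)=\int_{\T^n} G(Z_0)\,d\lambda .
\end{equation}
Indeed, $\rho$ and $\rho Z$ solve the heat equation, so $\rho\,\partial_tZ=\rho\Delta Z+2\sum_j\partial_j\rho\,\partial_jZ$. The chain rule gives $(\Delta-\partial_t)(\rho\,G(Z))=\rho\sum_jD^2G(Z)[\partial_jZ,\partial_jZ]$. Integrating over $\T^n$ gives the first formula.

For the second, let $L$ be a Lipschitz constant of $G$ on the closed unit ball, and let $\varphi\colon\T^n\to\R^{k\times n}\times\R$ be continuous. We have $\rho(x,t)|Z(x,t)-\varphi(x)|\le\int p_t(x-y)|Z_0(y)-\varphi(x)|\,d\lambda(y)$, and so
\begin{align*}
\Bigl|I_G(t)-\int G(Z_0)\,d\lambda\Bigr|
&\le L\iint p_t(x-y)\,|Z(x,t)-Z_0(y)|\,dx\,d\lambda(y)\\
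&\le 2L\iint p_t(x-y)\,|\varphi(x)-Z_0(y)|\,dx\,d\lambda(y).
\end{align*}
As $t\to0$ this tends to $2L\|\varphi-Z_0\|_{L^1(\lambda)}$, which can be made arbitrarily small. This proves \eqref{heat}.

Taking $G(A,q)=|A|^2$ in \eqref{heat}, we obtain
\begin{equation}\label{energy}
2\int_0^1\!\!\int_{\T^n}\rho\,|\nabla A|^2\,dx\,dt\le\lambda(\T^n)<\infty .
\end{equation}

\step{Step 2: gradients are curl free.}
If $a$ is a row of $A$, then $a/q$ is a gradient. With $\xi=\nabla q$, this says that
\[
\xi_ia_j-\xi_ja_i=q\,(\partial_ia_j-\partial_ja_i).
\]
After relabelling coordinates, $m(A)=a_1b_2-a_2b_1$ for two rows $a,b$ of $A$. The algebraic identity
\[
m(A)\,\xi_j=b_2(\xi_ja_1-\xi_1a_j)-b_1(\xi_ja_2-\xi_2a_j)+a_j(\xi_1b_2-\xi_2b_1)
\]
and the bound $|A|\le1$ now give
\begin{equation}\label{curl}
|m(A)\,\partial_jq|\le6q\,|\nabla A|,\qquad j=1,\dots,n.
\end{equation}

\step{Step 3: the test function.}
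For $M>0$ take
\begin{equation}\label{test}
G(A,q)=m(A)^2e^{-Mq}.
\end{equation}
In its second derivative, every factor $\partial_jq$ comes with a factor $m=m(A)$:
\[
D^2G[\partial_jZ,\partial_jZ]=e^{-Mq}\Bigl(D^2(m^2)[\partial_jA,\partial_jA]-4M\,(m\,\partial_jq)\,Dm[\partial_jA]+M^2(m\,\partial_jq)^2\Bigr).
\]
By \eqref{curl} and $|A|\le1$, this is at most $C(1+Mq)^2e^{-Mq}|\nabla A|^2$, with $C$ independent of $M$. Since $G\ge0$ and $G(Z_0)=m(A_0)^2$ on $S$, \eqref{heat} yields
\[
\int_Sm(A_0)^2\,d\lambda\le I_G(0+)\le I_G(1)+nC\int_0^1\!\!\int_{\T^n}(1+Mq)^2e^{-Mq}\,\rho\,|\nabla A|^2\,dx\,dt .
\]
Let $M\to\infty$. We have $q>0$ at every point with $t>0$, and $(1+s)^2e^{-s}$ is bounded on $[0,\infty)$ and vanishes at infinity. By \eqref{energy} and dominated convergence, both terms on the right tend to zero. \qed

\section{Proof of Theorem \ref{C}}

We show that $f^*$ is injective and that $h'_{f^*}<\infty$ outside a Lebesgue null set. On such a set $|Df|=|D^sf|$, so Theorem~\ref{B} then completes the proof.

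\step{Step 1: monotonicity.}
Define the continuous functions $\phi_i(e)=\min\{e\cdot z:z\in C_i,\ |z|=1\}$. Note that $\phi_i(e)\le v_i\cdot e$. Let $x,y\in\Omega$ and $e=y-x$, and suppose $\phi_i(e)\ge0$. Then $e\cdot Dw_i$ is a nonnegative measure. Since $[x,y]\subset\Omega$, mollification shows that $f_i(\cdot+e)\ge f_i+v_i\cdot e$ a.e.\ near $x$. By the definition of $f_i^*$,
\begin{equation}\label{mono}
f_i^*(y)\ge f_i^*(x)+\phi_i(y-x)\qquad\text{whenever }\phi_i(y-x)\ge0 .
\end{equation}

\step{Step 2: an upper bound for $L_{f^*}$.}
Fix $x\in\Omega$ and $i$. Let $r>0$ be small, and put $R=2r/a_i$ and $B^\pm=B(x\pm Rv_i,r)$. If $|b|\le2r$, then $\phi_i(Rv_i+b)\ge Ra_i-|b|\ge0$. Since $f_i^*=f_i$ a.e., \eqref{mono} shows that every value of $f_i^*$ on $\overline B(x,r)$ lies between the means of $f_i$ over $B^-$ and over $B^+$. In particular $f^*$ is finite everywhere. The two means differ by at most
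\[
\frac1{\pi r^2}\int_{B^-}|f_i(z+2Rv_i)-f_i(z)|\,dz\le\frac{2R}{\pi r^2}\,|Df_i|(B(x,2R)),
\]
by mollification and the fundamental theorem of calculus. By Lebesgue's differentiation theorem for measures, $|Df|(B(x,s))=O(s^2)$ as $s\to0$ for $\Leb^2$-a.e.\ $x$. At these points $L_{f^*}(x,r)=O(r)$.

\step{Step 3: a lower bound for $l_{f^*}$.}
Let $|e|=1$. By the hypothesis on the cones, the line $e^\perp$ misses at least one of the convex sets $C_i\setminus\{0\}$, and $e\cdot z$ has constant sign on that set. So one of the four numbers $\phi_i(\pm e)$ is positive. By compactness,
\[
\delta=\min_{|e|=1}\ \max_{i,\pm}\ \phi_i(\pm e)>0.
\]
Now \eqref{mono} gives $|f^*(y)-f^*(x)|\ge\delta|y-x|$ for all $x,y\in\Omega$. Thus $f^*$ is injective and $l_{f^*}(x,r)\ge\delta r$. Together with Step 2, this gives
\[
h'_{f^*}(x)\le\liminf_{r\to0}\frac{L_{f^*}(x,5r)}{\delta r}<\infty
\]
for $\Leb^2$-a.e.\ $x\in\Omega$. \qed

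\end{document}
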